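\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ct}{\mathsf{H}}
\begin{document}

\title{Capacity of Noncoherent Correlated Block-Fading Channels up to a Vanishing Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the noncoherent capacity of a Rayleigh block-fading single-input multiple-output (SIMO) channel up to a term that vanishes as the signal-to-noise ratio (SNR) $\rho$ grows. The covariance of the fading across time and antennas is arbitrary. The capacity per block equals $f\log\rho+\kappa\log\log\rho+\Phi+o(1)$. The integers $f$ and $\kappa$ are given by ranks of submatrices of the covariance matrix, and $\Phi$ is the value of a concave maximization that involves neither noise nor SNR. We solve this maximization whenever the pre-log is $1-1/L$, with $L$ the block-length. We then show that an expansion of the same form holds for every number of transmit antennas and every covariance matrix. The proof of this last result rests on o-minimal geometry.
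\end{abstract}

\section{Introduction}

In the \emph{noncoherent setting}, both ends of a link know the law of the fading but not its realization. Here the high-SNR capacity is known up to a vanishing term for two extreme kinds of Rayleigh block fading. If the fading is constant over a block, capacity is a multiple of $\log\rho$ plus a constant \cite{HM,ZT,YDR}. If its covariance matrix has full rank, capacity is $\log\log\rho$ plus a constant, called the fading number; see \cite{LM,LV,CV}.

The \emph{correlated block-fading} model of Liang and Veeravalli \cite{LV} fills the range between these extremes. The fading in a block of length $L$ has covariance $DD^\ct$, where $D\in\C^{L\times Q}$ has rank $Q$. Morgenshtern \emph{et al.} \cite{M} considered $R$ independent, identically distributed receive antennas and assumed \emph{Property (A)}: any $Q$ rows of $D$ are linearly independent. They proved that the pre-log, the limit of capacity divided by $\log\rho$, is
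\begin{equation}\label{eq:old}
\min[1-1/L,\;R(1-Q/L)].
\end{equation}
Their bounds differ by an unspecified constant when the first term is the minimum, and by $(Q/L)\log\log\rho+O(1)$ otherwise. For several transmit antennas, the results on this model that we know of concern the pre-log \cite{K,KZ}. The pre-log alone does not give the power needed for a prescribed rate, not even within a fixed number of decibels.

Our main result is the expansion
\begin{equation}\label{eq:main}
L\,C(\rho)=f\log\rho+\kappa\log\log\rho+\Phi+o(1),\qquad \rho\to\infty,
\end{equation}
of the capacity $C(\rho)$, with no assumption on the covariance. For SIMO channels we identify all three coefficients (Theorem~\ref{thm:simo}). The first comes from a rank formula of Lov\'asz \cite{Lov}, and our concern is with the other two. When $f=L-1$ we evaluate $\Phi$ as a finite-dimensional integral (Theorem~\ref{thm:closed}). Finally, we prove that every zero-mean proper Gaussian block-fading multiple-input multiple-output (MIMO) channel has an expansion of the form \eqref{eq:main} (Theorem~\ref{thm:mimo}).

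Several ideas in the proofs come from earlier work. In the SIMO case we split the output entropy into parts along and across the set of noiseless outputs, as Zheng and Tse \cite{ZT} did for constant fading. Duality bounds and log-uniform inputs are from \cite{LM}, the injectivity argument is from \cite{M}, and the beta law in Theorem~\ref{thm:closed} is the one found in \cite{YDR} for $Q=1$. In the MIMO case we compare the output law with a version of Shtarkov's maximum-likelihood envelope \cite{S}. We control output densities through finite-to-one maps, as in \cite{K}, and through a Jacobian that is polynomial along line segments, a device used by Katz and Rogers \cite{KR} for the Kakeya problem.

\subsubsection*{Notation}
Logarithms are natural, $h(\cdot)$ is differential entropy, and $H(\cdot)$ is entropy. We write $[1:L]=\{1,\dots,L\}$ and $t^+=\max(t,0)$. A subscript $A$ restricts a vector to the time slots in $A$, or $D$ to the rows in $A$. The digamma function is $\psi$. The letter $c$ denotes positive constants that do not depend on $\rho$ or on the input law and may change from line to line.

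\section{System Model}

In one block the channel is
\begin{equation}\label{eq:io}
y_l=\sqrt\rho\,x_l\bh_l+w_l,\qquad l\in\cL=[1:L],
\end{equation}
with $x_l\in\C$ and independent noise vectors $w_l\sim\mathcal{CN}(0,I_R)$. The stacked fading vector $\bh=(\bh_1,\dots,\bh_L)$ is zero-mean proper Gaussian with an arbitrary covariance matrix; we only exclude slots in which $\bh_l$ is identically zero. Input, fading and noise are independent, and the blocks are independent. Capacity is $C(\rho)=L^{-1}\sup I(x;y)$, subject to $\E\|x\|^2\le L$.

Let $r(A)$ be the rank of the covariance matrix of $\bh_A$, and put $r_l=r(\{l\})$, $n=\sum_l r_l$ and $N=r(\cL)$. In the model of \cite{M}, $r(A)=R\operatorname{rank}D_A$ and $N=RQ$. After discarding output directions that contain only noise, we may assume that $\bh_l\in\C^{r_l}$ has a nonsingular covariance matrix. Write $\bh=Gs$, with $s\sim\mathcal{CN}(0,I_N)$ and $G\in\C^{n\times N}$, and let $V$ be the range of $G$. With the block-diagonal matrices $X=\operatorname{diag}(x_lI_{r_l})$ and $\bH=\operatorname{diag}(\bh_l)\in\C^{n\times L}$, we have $X\bh=\bH x$ and
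\begin{equation}\label{eq:cond}
h(y\mid x)=n\log(\pi e)+\E\log\det(I_N+\rho\,G^\ct X^\ct XG).
\end{equation}

Define
\begin{equation}\label{eq:f}
f=L-N+\min_{\mathcal P}\sum_{P\in\mathcal P}\bigl(r(P)-1\bigr),
\end{equation}
where $\mathcal P$ runs over the partitions of $\cL$. The next lemma is a form of Lov\'asz's theorem on generic hyperplane sections \cite{Lov,RW}. Appendix~\ref{app:rank} contains a proof.

\begin{lem}\label{lem:rank}
Almost surely, $\dim(V+\operatorname{range}\bH)=N+f$.
\end{lem}

Call slot $l$ \emph{isolated} if $r_l+r(\cL\setminus\{l\})=N$ or, equivalently, if $V$ contains all vectors supported on that slot. The fading in an isolated slot may still be correlated with the rest. Let $\cL_0$ be the set of isolated slots, $\cL_1=\cL\setminus\cL_0$, and
\[
\kappa=|\cL_0|.
\]
Then $V=V_{\cL_1}\oplus\bigoplus_{l\in\cL_0}\C^{r_l}$, where $V_A$ is the projection of $V$ onto the slots in $A$. By Lemma~\ref{lem:rank}, deleting the isolated slots does not change $f$.

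\section{Intuitive Analysis}

The following heuristic picture is not used in the proofs. By Lemma~\ref{lem:rank}, the noiseless output $X\bh$ has $N+f$ complex dimensions, and $N$ of them are taken up by the unknown fading. This leaves $f\log\rho$ nats.

In an isolated slot, the receiver cannot separate $x_l$ from $\bh_l$. It can only read off the order of magnitude of $\rho|x_l|^2$. There are about $\log\rho$ such orders, so the slot carries $\log\log\rho$ nats. The other slots offer the same orders of magnitude, but dropping by one order there also costs resolution in one of the $f$ dimensions. Only boundedly many orders are then worth using.

Hence the symbols in $\cL_1$ should stay away from zero and infinity. For such inputs the noise merely thickens the set of noiseless outputs, and $\Phi$ should be determined by an entropy on that set.

\section{The High-SNR Expansion}

Let $n_1=\sum_{l\in\cL_1}r_l$, and let $\cY\subseteq\C^{n_1}$ be the Zariski closure of the set of vectors $(x_l\bh_l)_{l\in\cL_1}$, with $x\in\C^L$ and $\bh\in V$. It is irreducible. The rank of the differential of this parametrization is given by Lemma~\ref{lem:rank}, so $\cY$ has dimension $d=f+r(\cL_1)$. We equip it with $2d$-dimensional Hausdorff measure. Let $\mathcal U$ be the product of the unit spheres of $\C^{r_l}$, $l\in\cL_0$, each with half its surface measure. Entropies on $\cY$ and $\mathcal U$ refer to these measures.

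Let $\mu$ be a law of $x_{\cL_1}$ with compact support in $(\C\setminus\{0\})^{\cL_1}$. With independent uniform phases $\vartheta_l$, put
\[
v=(x_l\bh_l)_{l\in\cL_1},\qquad u=\bigl(e^{\mathrm i\vartheta_l}\bh_l/\|\bh_l\|\bigr)_{l\in\cL_0}.
\]
Let $X_1$ be the matrix $X$ with $x_l$ replaced by $1$ for $l\in\cL_0$. Define the concave functional
\begin{equation}\label{eq:J}
J(\mu)=h(v,u)+\sum_{l\in\cL_0}r_l\,\E\log\|\bh_l\|^2-\E\log\det(G^\ct X_1^\ct X_1G)-(N+f)\log(\pi e).
\end{equation}

\begin{thm}\label{thm:simo}
For every covariance matrix, the channel \eqref{eq:io} satisfies \eqref{eq:main}, where $f$ is given by \eqref{eq:f}, $\kappa$ is the number of isolated slots, and
\[
\Phi=\sup\{J(\mu):\E_\mu\|x_{\cL_1}\|^2\le L\}
\]
is finite.
\end{thm}

The upper and lower bounds are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}. Both use two consequences of the splitting of $V$:
\begin{equation}\label{eq:det}
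\det(G^\ct X^\ct XG)=\det(G^\ct X_1^\ct X_1G)\prod_{l\in\cL_0}|x_l|^{2r_l},
\end{equation}
and multiplying $x_{\cL_1}$ by $\sqrt t$ adds $(d-r(\cL_1))\log t=f\log t$ to $J$.

\subsection{The double-logarithmic term}

Under Property (A), $r(P)=R\min(|P|,Q)$. The sum in \eqref{eq:f} does not increase if we split a part of size at most $Q$ into singletons, or merge two larger parts. One large part together with some singletons is no better than the trivial partition. Hence $f=\min[L-1,R(L-Q)]$, in agreement with \eqref{eq:old}. If $Q<L$, no slot is isolated, so the double-logarithmic term in the upper bound of \cite{M} is not present in the capacity.

Without Property (A), both growing terms can occur. If $D$ has three rows, the first two equal and the third independent of them, then $f=\kappa=1$.

\subsection{The constant term at full pre-log}

Suppose that $f=L-1\ge1$. Under Property (A), this means $R(L-Q)\ge L-1$. For a unit vector $\theta\in\C^L$ with nonzero entries, let $\Pi_\theta$ be the orthogonal projection onto the orthogonal complement of $\operatorname{diag}(\theta_lI_{r_l})V$. Put
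\[
\Psi(\theta)=\E\log{\det}'(\bH^\ct\Pi_\theta\bH),
\]
where $\det'$ is the product of the $L-1$ largest eigenvalues.

\begin{thm}\label{thm:closed}
If $f=L-1\ge1$, then $\kappa=0$ and
\[
\Phi=\log\E_\theta\bigl[e^{\Psi(\theta)}\bigr]+(L-1)\log\frac Le-\log\Gamma(L)+\Delta .
\]
Here $\theta$ is uniform on the unit sphere, $\Delta=0$ for $N<L$, and, for $N\ge L$,
\[
\Delta=\log\frac{\Gamma(L-1)}{\Gamma(N)}+(L-1)\log\frac N{L-1}+(N-L+1)(\psi(N)-1).
\]
The supremum is approached by truncations of the following input. Its direction has density proportional to $e^{\Psi}$. Its squared norm is independent of the direction; it equals $L$ if $N<L$, and is $LN/(L-1)$ times a $\mathrm{Beta}(L-1,N-L+1)$ variable if $N\ge L$.
\end{thm}

The proof is in Appendix~\ref{app:closed}. For $Q=1$, $\Psi$ is the constant $(L-1)\psi(R)$, and we recover the single-transmit-antenna constants of \cite{HM,ZT,YDR}.

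As an example, take $L=3$ and $Q=R=2$, the running case of \cite{M}, with rows $(1,e^{2\pi\mathrm il/3})/\sqrt2$. With $t_l=|\theta_l|^2$, the Cauchy--Binet formula gives
\[
e^{\Psi(\theta)}=\tfrac34\,e^{\psi(1)+\psi(2)}\,\frac{t_1t_2t_3}{(t_1t_2+t_1t_3+t_2t_3)^2}.
\]
Numerically, the last fraction has mean about $0.229$, so $3C(\rho)=2\log\rho+\Phi+o(1)$ with $\Phi\approx-2.30$.

\subsection{Several transmit antennas}

Let $x_l\in\C^T$, and replace $x_l\bh_l$ in \eqref{eq:io} by the product of an $R\times T$ fading matrix with $x_l$. All $LRT$ fading coefficients are jointly zero-mean proper Gaussian, and the power constraint is unchanged.

\begin{thm}\label{thm:mimo}
For all $L$, $R$, $T$ and every covariance matrix, there are a rational number $f\ge0$, an integer $\kappa\ge0$ and a real number $\Phi$ such that \eqref{eq:main} holds.
\end{thm}

The proof, in Section~\ref{sec:mimo}, is independent of Theorems~\ref{thm:simo} and~\ref{thm:closed}.

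\section{Proof of the Upper Bound}\label{sec:ub}

We first show that inputs with unsuitable amplitudes lose information. We then evaluate the remaining inputs and combine the two estimates. Throughout, $\lambda=\log\rho\ge1$.

\subsection{First part: the input amplitudes}

Define the \emph{levels} $k_l=\lceil\log\max(1,\rho|x_l|^2)\rceil$ and the weight
\[
m(k)=\prod_{l\in\cL_0}e^{-(k_l-\lambda)^+}\prod_{l\in\cL_1}e^{-|k_l-\lambda|/L}.
\]

\begin{lem}\label{lem:level}
If $k$ takes values in a set $\mathcal S$ and $\E\|x\|^2\le L/\beta$, where $0<\beta\le1$, then
\[
I(x;y)\le f\lambda+\log\sum_{k\in\mathcal S}m(k)+c\log(e/\beta).
\]
\end{lem}

\begin{IEEEproof}
Condition on a value of $k$, and number the slots so that $k_1\ge\dots\ge k_L$. For $l\in P$ put $r_P(l)=r(P\cap[1:l])-r(P\cap[1:l-1])$. If $a$ is the first slot of $P$, we claim that
\begin{equation}\label{eq:part}
h(y_P)\le\sum_{l\in P}r_P(l)k_l+\sum_{l\in P\setminus\{a\}}k_l+c .
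\end{equation}
If $k_a=0$, then $y_P$ has bounded second moment and the claim follows. Otherwise write $\sqrt\rho\,x_l\bh_l=z_lg_l$, with
\[
z_l=e^{k_a/2}x_l/x_a,\qquad g_l=\sqrt\rho\,e^{-k_a/2}x_a\bh_l .
\]
Then $z_a$ is deterministic, $|z_l|^2\le e^{k_l+1}$, and $\|g_l\|\le\|\bh_l\|$.

In each slot $l\in P$ choose $r_P(l)$ entries of $g_l$, so that $g_l$ is a fixed linear function of the entries chosen in slots up to $l$. Round the entries chosen in slot $l$ to the square grid of spacing $e^{-k_l/2}$. Round each $z_l$, $l\ne a$, to the grid of spacing $1$. Each rounded quantity of slot $l$ has entropy at most $k_l+c$. Earlier slots use finer grids, so the rounded quantities determine $g_l$ to within $ce^{-k_l/2}$. They therefore determine $y_P$ with bounded mean-square error. This proves \eqref{eq:part}.

Next choose $r_{\cL}(l)$ rows of $G$ in each slot with $k_l>0$, all linearly independent. For positive semidefinite $M$, $\det(I+M)$ is at least every principal minor of $M$. Applying this to $\rho XGG^\ct X^\ct$ gives $h(y\mid x)\ge\sum_lr_\cL(l)k_l-c$.

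Sum \eqref{eq:part} over a partition that attains \eqref{eq:f}. We obtain $I(x;y)\le\sum_lb_lk_l+c$, where for $l$ in the part $P$,
\[
b_l=r_P(l)-r_\cL(l)+\mathbf 1\{l\text{ is not first in }P\}.
\]
Submodularity of rank gives $b_l\ge0$, and $\sum_lb_l=f$.

If $\cL_1$ is nonempty, its last slot $l$ has $b_l\ge1$. This is clear if $l$ is not first in its part. If it is first, then $r_P(l)=r_l$. All later slots are isolated and $l$ is not, so $r_\cL(l)=N-r(\cL\setminus\{l\})<r_l$. This slot has the lowest level in $\cL_1$, and hence
\[
\sum_lb_lk_l\le f\lambda+\log m(k)+(f+1)\sum_l(k_l-\lambda)^+ .
\]
Now remove the conditioning, using $I(x;y)\le H(k)+I(x;y\mid k)$. Jensen's inequality gives $H(k)+\E\log m(k)\le\log\sum_{\mathcal S}m(k)$ and $\E(k_l-\lambda)^+\le1+\log(1+L/\beta)$.
\end{IEEEproof}

Write $\bar I=I(x;y)-f\lambda-\kappa\log\lambda$. The sum of $m(k)$ over all $k$ is at most $c\lambda^\kappa$, so
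\begin{equation}\label{eq:crude}
\bar I\le c\log(e/\beta)\qquad\text{whenever }\E\|x\|^2\le L/\beta .
\end{equation}
Fix $M\ge1$. Call $x$ \emph{regular} if $|k_l-\lambda|\le M$ for $l\in\cL_1$ and $k_l\ge\sqrt\lambda$ for $l\in\cL_0$. The other levels have total weight at most $c\lambda^\kappa(e^{-M/L}+\lambda^{-1/2})$. For large $\rho$, an input that is never regular and has power at most $L/\beta$ therefore satisfies
\begin{equation}\label{eq:bad}
\bar I\le c\log(e/\beta)-M/L,
\end{equation}
with $c$ independent of $M$.

\subsection{Second part: regular inputs}

The following lemma is proved in Appendix~\ref{app:variety}.

\begin{lem}\label{lem:variety}
Let $(v_j,u_j)\in\cY\times\mathcal U$ converge in law to $(v,u)$. Suppose that $\sup_j\E\|v_j\|^4<\infty$ and that $v$ is almost surely a smooth point of $\cY$. Let $w\sim\mathcal{CN}(0,I_{n_1})$ be independent of these variables, and let $\sigma_j\to0$. Then
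\[
\limsup_{j}\bigl[h(v_j+\sigma_jw,u_j)-(n_1-d)\log(\pi e\sigma_j^2)\bigr]\le h(v,u).
\]
If $(v_j,u_j)=(v,u)$ for all $j$, the bracket converges to $h(v,u)$.
\end{lem}

The vector $v$ in \eqref{eq:J} is almost surely a smooth point. Indeed, the singular locus of $\cY$ is a proper subvariety that is invariant under rescaling of the slots, so it cannot contain $V_{\cL_1}$.

Consider a sequence $\rho\to\infty$ and regular inputs whose power has upper limit at most $L/\beta$. We show that
\begin{equation}\label{eq:good}
\limsup\bar I\le\Phi+f\log(1/\beta).
\end{equation}
The laws of $x_{\cL_1}$ are supported in a fixed compact subset of $(\C\setminus\{0\})^{\cL_1}$, so we may assume that they converge to a law $\mu$. Multiplying the isolated symbols by independent uniform phases does not decrease $I(x;y)$, and we do so.

For $l\in\cL_0$ put $\tau_l=\log\|y_l\|^2$ and $u'_l=y_l/\|y_l\|$. Lebesgue measure on $\C^{r_l}$ is $e^{r_l\tau_l}d\tau_l\,du'_l$. With $\sigma=\rho^{-1/2}$ we get
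\[
h(y)\le n_1\lambda+h\bigl((x_l\bh_l)_{l\in\cL_1}+\sigma w,\,u'\bigr)+\sum_{l\in\cL_0}\bigl(h(\tau_l)+r_l\E\tau_l\bigr).
\]
Since $\rho|x_l|^2\to\infty$ uniformly for $l\in\cL_0$, the pair $((x_l\bh_l)_{l\in\cL_1},u')$ converges in law to the pair $(v,u)$ associated with $\mu$. For the same reason,
\[
\E\tau_l=\E\log(\rho|x_l|^2)+\E\log\|\bh_l\|^2+o(1).
\]
The distance from $\tau_l$ to $[0,\lambda]$ has bounded mean, because $y_l$ has a bounded density and second moment $O(\rho)$. Comparison with the density proportional to $\exp(-\operatorname{dist}(\tau,[0,\lambda])/\sqrt\lambda)$ gives
\[
h(\tau_l)\le\log(\lambda+2\sqrt\lambda)+c/\sqrt\lambda=\log\lambda+o(1).
\]
By \eqref{eq:cond} and \eqref{eq:det},
\begin{equation}\label{eq:cond2}
h(y\mid x)\ge n\log(\pi e)+r(\cL_1)\lambda+\sum_{l\in\cL_0}r_l\E\log(\rho|x_l|^2)+\E\log\det(G^\ct X_1^\ct X_1G).
\end{equation}
Subtract, apply Lemma~\ref{lem:variety}, and use $d-r(\cL_1)=f$ and $n-n_1+d=N+f$. The result is $\limsup\bar I\le J(\mu)$. The scaling property of $J$ now gives \eqref{eq:good}.

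\subsection{Third part: arbitrary inputs}

Section~\ref{sec:lb} shows that $\Phi$ is finite, using only \eqref{eq:crude} from the present section. Take a sequence of SNRs and inputs along which $\bar I$ tends to its largest possible limit. We may assume that the probability that $x$ is not regular converges to some $\beta\in[0,1]$.

Revealing whether $x$ is regular costs at most the binary entropy $H_b$ of this event. Conditioning on an event multiplies the power by at most the reciprocal of its probability. By \eqref{eq:bad} and \eqref{eq:good}, or \eqref{eq:crude} if $\beta=1$,
\[
\lim\bar I\le\max_{0\le\beta\le1}\Bigl\{H_b(\beta)+(1-\beta)\bigl(\Phi-f\log(1-\beta)\bigr)+\beta\bigl(c\log(e/\beta)-M/L\bigr)\Bigr\},
\]
where the expression is extended to the endpoints by continuity. As $M\to\infty$, the maximizing $\beta$ tends to zero and the maximum tends to $\Phi$. This proves the upper bound in Theorem~\ref{thm:simo}.

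\section{Proof of the Lower Bound}\label{sec:lb}

\subsection{Step 1: Every value of $J$ is achievable}

By scaling, it suffices to consider $\mu$ with power strictly less than $L$. Draw $x_{\cL_1}$ from $\mu$. Draw the isolated symbols independently, with uniform phase and with $\log(\rho|x_l|^2)$ uniform on $[\sqrt\lambda,\lambda-\sqrt\lambda]$. Their power tends to zero, so the power constraint holds for large $\rho$.

Condition on the noise in the isolated slots and use the polar coordinates above, now with $\tau_l=\log(\rho|x_l|^2)+\log\|\bh_l\|^2$. Given $\bh$, $v$, $u$ and $w$, the $\tau_l$ are independent and uniform on intervals of length $\lambda-2\sqrt\lambda$. Hence
\[
h(y)\ge n_1\lambda+h(v+\sigma w,u)+\kappa\log(\lambda-2\sqrt\lambda)+\sum_{l\in\cL_0}r_l\E\tau_l .
\]
All eigenvalues of $\rho G^\ct X^\ct XG$ tend to infinity uniformly, so \eqref{eq:cond2} is an equality up to $o(1)$. Lemma~\ref{lem:variety} gives $\liminf\bar I\ge J(\mu)$. This is the lower bound, and with \eqref{eq:crude} it shows that $\Phi<\infty$.

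\subsection{Step 2: Some value of $J$ is finite}

Let the $x_l$, $l\in\cL_1$, be independent and uniform on $\{1/2\le|x_l|\le1\}$. We must show that $h(v,u)>-\infty$. We have
\[
h(v,u)\ge h(v)+h(u)-I(\bh_{\cL_0};\bh_{\cL_1}).
\]
The vector $u$ has a bounded density. The mutual information is finite because $\bh_{\cL_0}$ has a nonsingular covariance matrix given $\bh_{\cL_1}$. It remains to bound $h(v)$, and for this we may delete the isolated slots.

By Lemma~\ref{lem:rank}, there is a set $F$ of $f$ slots such that $[\bH^F\;G]$ almost surely has full column rank, where $\bH^F$ consists of the columns of $\bH$ indexed by $F$. Fix the symbols outside $F$. The map $(x_F,s)\mapsto XGs$ is injective on the set where this rank condition holds. Indeed, if $X\bh=\tilde X\tilde\bh$, then $z=(x_l/\tilde x_l-1)_l$ is supported on $F$ and $\bH z=\tilde\bh-\bh\in V$, which forces $z=0$.

The Jacobian matrix of the map is $[\bH^F\;XG]$. Its Gram determinant is at least $|P(s)|^2/c$, where $P$ is a maximal minor of $[\bH^F\;G]$ that is not identically zero. By the area formula,
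\[
h(v)\ge h(v\mid x_{\cL\setminus F})\ge h(x_F)+h(s)+\E\log|P(s)|^2-c .
\]
For every nonzero homogeneous polynomial $P$ one has $\E\log|P(s)|>-\infty$ \cite[Lem.~6]{M}. This completes the proof of Theorem~\ref{thm:simo}.

\section{Proof of Theorem~\ref{thm:mimo}}\label{sec:mimo}

The notation in this section is local. We write the channel as $y=\sqrt\rho A(x)s+w\in\C^n$, where $s$ is standard Gaussian and the matrix $A(x)$ is linear in $x$. We identify $\C^n$ with $\mathbb R^m$, $m=2n$, and write $|\cD|$ for the volume of a set $\cD$.

\subsection{Architecture of the proof}

After recalling some tools (Step 1), we map the output space to a unit cube that does not depend on $\rho$ (Step 2). Capacity then becomes the logarithm of an integral with known asymptotics, minus a remainder $W(\rho)$. We show that the remainder is bounded (Step 3).

To see that it converges, we take good inputs along one sequence of SNRs and imitate them at all large SNRs (Step 4). The imitation is faithful only at coarse resolution. We therefore smooth the input at a scale $\delta$ (Step 5), at a cost that is controlled uniformly in $\delta$ (Step 6). Averaging over many scales removes this cost (Step 7).

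\subsection{Step 1: Tools from o-minimal geometry}

\emph{Definable} means definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ \cite{DMM}. This class contains the semialgebraic functions, $\exp$, $\log$, $\arctan$, and sine and cosine on bounded intervals. It is closed under first-order constructions such as inverses, suprema and derivatives. All our definable families include $\rho$ among their parameters. We use the following facts.

\emph{(T1)} A definable subset of $\mathbb R$ is a finite union of points and intervals. One can choose elements definably from a definable family of nonempty sets. A definable function is $C^1$ outside a closed null set. Within a definable family, the number of isolated points of a set, and the number of monotone pieces of a function on a line, are uniformly bounded \cite{vdD}.

\emph{(T2)} Let $(F_t)$ be a uniformly bounded definable family of functions on $\mathbb R^m$, and let $\xi$ be standard Gaussian. Then $\E|F_t(\xi+v)-F_t(\xi)|\le c\|v\|$. If the functions vanish outside $[0,1]^m$, then for $\delta\le1$,
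\[
\int\sup_{\|v\|_\infty\le\delta}|F_t(u+v)-F_t(u)|\,du\le c\delta .
\]
Both bounds follow from (T1), which bounds the total variation on every line. For the second, take the supremum of $\pm F_t$ over one coordinate at a time; each step yields another such family and increases the integral by at most $c\delta$. In particular, a member of a definable family of subsets of $[0,1]^m$ that contains no cube of side $2\delta$ has volume at most $c\delta$.

\emph{(T3)} For $(F_t)$ as in (T2) and $\epsilon>0$, there are finitely many points over which the average of $F_t$ is within $\epsilon$ of $\E F_t(\xi)$ for all $t$. This is the uniform law of large numbers \cite{VC}, since definable families have finite Vapnik--Chervonenkis dimension \cite[Ch.~5]{vdD}.

\emph{(T4)} Suppose that a semialgebraic function is integrable in some of its variables for all values of the others. Then the integral is a polynomial in globally subanalytic functions and their logarithms \cite{CLR,CM}, and hence definable. If it is a positive function of $\rho$ alone, it equals $a\rho^f(\log\rho)^\kappa(1+o(1))$, with $a>0$, $f$ rational, and $\kappa$ a nonnegative integer.

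\subsection{Step 2: Coordinates on the output space}

Put $B(x)=(I+\rho A(x)A(x)^\ct)^{1/2}$. We may write $y=B(x)\xi$, where $\xi\sim\mathcal{CN}(0,I_n)$ has density $\phi$. Define
\begin{equation}\label{eq:g}
g(y)=\max_x\;(\det B(x))^{-2}\bigl[(1+\|x\|^2)(1+\|B(x)^{-1}y\|^2)\bigr]^{-n-1}.
\end{equation}
This function is positive and semialgebraic in $(\rho,y)$. For fixed $\rho$ it is $O((1+\|y\|^2)^{-n-1})$. Let $Z(\rho)=\int g(y)\,dy$, and let $f$ and $\kappa$ be its exponents in (T4).

Let $u(y)$ be the vector of successive conditional distribution functions of the real coordinates of $y$ under the density $g/Z$ (the Rosenblatt transformation). It is a bijection onto $(0,1)^m$ that carries $g/Z$ to the uniform law, and it is definable by (T4). Put
\begin{equation}\label{eq:ell}
\ell(x,y)=\log\bigl(g(y)(\det B(x))^2\bigr)\ge-(n+1)\log\bigl[(1+\|x\|^2)(1+\|B(x)^{-1}y\|^2)\bigr].
\end{equation}
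If an input gives $u(y)$ the density $p$, then
\[
I(x;y)=\log Z(\rho)-n\log(\pi e)-W,\qquad W=\int p\log p+\E\,\ell(x,y).
\]
Let $W(\rho)$ be the infimum of $W$ under the power constraint. We have $\int p\log p\ge0$, so \eqref{eq:ell} gives $W(\rho)\ge-c$. It remains to show that $W(\rho)$ has a finite limit; then $f\ge0$ because capacity is nonnegative.

For fixed $t\ge1$, an input of power at most $tL$ has $I(x;y)\le LC(t\rho)$. It therefore satisfies
\begin{equation}\label{eq:scale}
W\ge W(t\rho)-f\log t-o(1).
\end{equation}

\subsection{Step 3: Definable inputs spread their outputs}

For a pair $a=(x,u(y))$ put $\zeta(a)=B(x)^{-1}y$. Given $K$, call $a$ \emph{admissible} if $\|x\|$, $\|\zeta(a)\|$ and $\ell(x,y)$ are all at most $K$.

\begin{lem}\label{lem:spread}
Let $u'\mapsto x'$ belong to a definable family of maps. Suppose that its domain $\cD\subseteq(0,1)^m$ has positive volume and that $a'=(x',u')$ is always admissible. Let $\|\zeta\|\le K$. Let $u'$ be uniform on $\cD$, $\varepsilon$ uniform on $[0,1]$, and $\xi$ standard Gaussian, all independent. Put
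\[
y''=B(x')\xi,\quad u''=u(y''),\quad\ell''=\ell(x',y''),\quad\bar\xi=\xi-\varepsilon(\zeta(a')-\zeta).
\]
There is a random variable $\Omega>0$, with $\E[((-\log\Omega)^+)^2]\le c$, such that for all measurable $\Theta\ge0$,
\begin{equation}\label{eq:spread}
\E\bigl[\Omega\,e^{\ell''}\Theta(\bar\xi,\varepsilon,u'')\bigr]\le\frac1{|\cD|}\int\Theta(\bar\xi,\varepsilon,u)\,\phi(\bar\xi)\,d\bar\xi\,d\varepsilon\,du .
\end{equation}
The constant depends only on $K$ and the family.
\end{lem}

\begin{IEEEproof}
Define $y'$ by $u(y')=u'$. Then
\[
y''=\varepsilon y'+B(x')(\bar\xi-\varepsilon\zeta).
\]
For fixed $(\bar\xi,\varepsilon)$ this is a definable function of $y'$. Let $\Delta$ be its real Jacobian determinant. For almost every $y'$, $\Delta$ is a polynomial of degree at most $m$ in $(\bar\xi,\varepsilon)$, and it equals $1$ at $(\zeta,1)$.

Given $y'$, the pair $(\bar\xi,\varepsilon)$ has a log-concave density that is bounded below on $\{\|\bar\xi\|\le K\}\times[0,1]$. Equivalence of norms on polynomials gives $\E[\Delta^2\mid y']\ge1/c$. The Carbery--Wright inequality \cite{CW} states that a polynomial $P$ of degree at most $m$ satisfies $\mathbb P(|P|\le t(\E P^2)^{1/2})\le ct^{1/m}$ under every log-concave law. Hence $\mathbb P(|\Delta|\le t)\le ct^{1/m}$.

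On $\{\Delta\ne0\}$ the map $y'\mapsto y''$ is at most $c_0$-to-one, by (T1). The joint density of $(y',\bar\xi,\varepsilon)$ is $g(y')\phi(\xi)/(Z|\cD|)$. The area formula therefore gives \eqref{eq:spread} with $\Omega e^{\ell''}$ replaced by
\[
\frac{|\Delta|\,g(y'')\,\phi(\bar\xi)}{c_0\,g(y')\,\phi(\xi)} .
\]
Admissibility gives $g(y'')/g(y')\ge e^{\ell''-K}$. So we may take $\Omega=e^{-K}|\Delta|\phi(\bar\xi)/(c_0\phi(\xi))$. The moment bound follows from the tail bound on $\Delta$ and from $|\log(\phi(\bar\xi)/\phi(\xi))|\le c(1+\|\xi\|)$.
\end{IEEEproof}

Choose a maximizer $x$ in \eqref{eq:g} definably in $(\rho,y)$. If $\|x\|$ or $\|B(x)^{-1}y\|$ exceeds a sufficiently large $K$, then $g(y/2)\ge2\cdot4^ng(y)$. In the first case use $x/2$ in \eqref{eq:g}, noting that $B(x)^2/4\preceq B(x/2)^2\preceq B(x)^2$. In the second case use $x$.

Since $\int g(y/2)\,dy=4^nZ$, these $y$ carry at most half of the mass of $g/Z$. The remaining pairs are admissible, because $\ell\le0$ at a maximizer. Apply Lemma~\ref{lem:spread} to them, with $\zeta=0$ and with $\Theta$ the density of $u''$. By Jensen's inequality the input $x'$ has $W\le c$. Its power is at most $K^2$, so \eqref{eq:scale} shows that $W(\rho)$ is bounded for large $\rho$. Let $W_-$ and $W_+$ be its lower and upper limits.

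\subsection{Step 4: A limit law that is attained at all large SNRs}

With $y=B(x)\xi$, define the \emph{signature}
\[
S(x,\xi)=\bigl(u(y),\ \arctan\ell(x,y),\ \arctan\|x\|^2\bigr).
\]
It takes values in a compact box. Choose SNRs tending to infinity, and inputs obeying the power constraint, such that $W\to W_-$ and the law of $S$ converges weakly to some $\Pi$.

By \eqref{eq:ell}, the negative part of $\ell$ has bounded second moment. Hence $\E|\ell|$ and $\int p\log p$ are bounded along the sequence. By lower semicontinuity, under $\Pi$ the variable $\ell$ is integrable, $\E\|x\|^2\le L$, the variable $u$ has a density $p_*$, and
\begin{equation}\label{eq:limit}
W[\Pi]:=\int p_*\log p_*+\E_\Pi\,\ell\le W_- .
\end{equation}

We claim that there are inputs $\mu_\rho$ whose signature laws converge to $\Pi$ as $\rho\to\infty$ through all real values. They need not obey the power constraint.

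Fix $\epsilon>0$ and finitely many monomials in $S$. By (T3), their conditional means given $x$ are within $\epsilon$ of a definable vector $M(\rho,x)$. Consider the set of $\rho$ for which the corresponding moments of $\Pi$ lie within $2\epsilon$ of the convex hull of $\{M(\rho,x)\}_x$. This set is definable, by Carath\'eodory's theorem, and it is unbounded. By (T1) it contains a half-line. For all large $\rho$, some input thus matches these moments to within $3\epsilon$. A diagonal argument proves the claim.

\subsection{Step 5: Smoothing the input at scale $\delta$}

Fix $\eta\in(0,1/4)$. Choose $K$ so that, for large $\rho$, the pair $a=(x,u(y))$ produced by $\mu_\rho$ is admissible with probability at least $1-\eta/2$.

Using polar coordinates in each complex entry, write $\xi=\Xi(\omega)$, with $\Xi$ definable and $\omega$ uniform on $(0,1)^m$. For admissible pairs put $F_a(\omega)=(S(x,\Xi(\omega)),\zeta(a))$ and
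\[
d(a,a')=\sup_{\mathcal C}\;|\mathcal C|\inf_{\omega\in\mathcal C}\|F_a(\omega)-F_{a'}(\omega)\|,
\]
where $\mathcal C$ runs over the axis-parallel cubes in $(0,1)^m$. This is a definable substitute for the $L^1$ distance, and
\[
\|\zeta(a)-\zeta(a')\|\le d(a,a')\le\int\|F_a-F_{a'}\|\,d\omega .
\]
If $d(a,a')\le b$ with $b>0$, the set $\{\|F_a-F_{a'}\|>tb\}$ contains no cube of volume greater than $1/t$. So (T2) gives
\begin{equation}\label{eq:close}
\mathbb P\bigl(\|S(x,\xi)-S(x',\xi)\|>tb\bigr)\le ct^{-1/m}.
\end{equation}

Let $\Lambda\ge1$, and let $\delta\le1/\Lambda$ be a power of two. Call an admissible pair $a=(x,u)$ \emph{movable} if every $u'$ with $\|u'-u\|_\infty\le\delta$ is part of an admissible pair $a'=(x',u')$ with $d(a,a')\le\Lambda\delta$. Let $U$ be the set of $u$ that belong to some admissible pair that is not movable. Choose such a pair $a(u)$ definably.

For every $u\in U$ there is a $u'$ within distance $\delta$ such that either $u'\notin U$ or $d(a(u),a(u'))>\Lambda\delta$. Consider the functions $u\mapsto\mathbf 1_U(u)\,(1,F_{a(u)}(\omega))$. At each point of $U$, their oscillation at scale $\delta$, averaged over $\omega$, is at least $\Lambda\delta$. By (T2), $|U|\le c/\Lambda$, where $c$ does not depend on $\Lambda$, $\delta$ or $\rho$. By (T2) again, the dyadic cubes of side $\delta$ that meet $U$ have total volume at most $c/\Lambda$.

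Fix $\Lambda$ so that $p_*$ gives mass less than $\eta/4$ to every set of this volume. For each $\delta$ and all large $\rho$, the pair $a$ produced by $\mu_\rho$ is then movable with probability at least $1-\eta$. From now on, constants may depend on $K$ and $\Lambda$, but not on $\delta$.

We now define the smoothed input $\mu_{\delta,\rho}$. Draw $a=(x,u)$ conditioned to be movable. Draw $u'$ uniformly from the cube $\cD=u+[-\delta,\delta]^m$. Transmit a definably chosen $x'$ as in the definition of movability.

Use the notation of Lemma~\ref{lem:spread}, with $\zeta=\zeta(a)$ and a fresh $\xi$, and put
\[
u^\circ=u(B(x)\xi),\qquad\bar u=u(B(x)\bar\xi).
\]
The law of $S(x,\xi)$ is at most $(1-\eta)^{-1}$ times the signature law of $\mu_\rho$. By \eqref{eq:close}, $\|S(x',\xi)-S(x,\xi)\|/\delta$ has a uniform polynomial tail. The shift $\bar\xi-\xi$ is independent of $\xi$ and has norm at most $\Lambda\delta$, so (T2) gives $\E\|\bar u-u^\circ\|\le c\delta$. Consequently,
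\begin{equation}\label{eq:logs}
\E\log^2(1+\|u''-u^\circ\|/\delta)+\E\log^2(1+\|u''-\bar u\|/\delta)\le c .
\end{equation}

\subsection{Step 6: Uniform integrability and compactness}

Let $p=p_{\delta,\rho}$ be the density of $u''$.

\begin{lem}\label{lem:ui}
There are thresholds $\rho(\delta)$ such that:
\begin{enumerate}
\item the variables $\log p(u'')$ and $\ell''$ are uniformly integrable over all $\delta$ and all $\rho\ge\rho(\delta)$;
\item for each $\delta$, the densities $p_{\delta,\rho}$ with $\rho\ge\rho(\delta)$ form a relatively compact subset of $L^1$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
1) The negative parts have bounded second moments, by $\E[1/p(u'')]\le1$ and \eqref{eq:ell}. It therefore suffices to treat the positive part of the sum $\log p(u'')+\ell''$.

Put $k_\delta(v)=\delta^{-m}(1+\|v\|/\delta)^{-m-1}$ and $\hat p(v)=\E\,k_\delta(v-u^\circ)$. Apply \eqref{eq:spread}, given $a$, to $\Theta(\bar\xi,\varepsilon,v)=p(v)k_\delta(v-\bar u)/\hat p(v)$, and average over $a$. On the right-hand side $\bar\xi$ is standard Gaussian, so there $\bar u$ has the law of $u^\circ$. We obtain
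\[
\E\bigl[\Omega\,e^{\ell''}p(u'')\,\delta^mk_\delta(u''-\bar u)/\hat p(u'')\bigr]\le1 .
\]
The logarithm of the variable in brackets thus has an exponential upper tail. Moreover, $\hat p(u'')\le\hat p(u^\circ)(1+\|u''-u^\circ\|/\delta)^{m+1}$. With \eqref{eq:logs}, this gives
\[
\log p(u'')+\ell''\le\log\hat p(u^\circ)+Y,\qquad\E[Y^2]\le c .
\]

Let $p_1=p_*+1$ on the unit cube. For $\rho\ge\rho(\delta)$, the probability that $u^\circ$ lies in a dyadic cube of side $\delta$ is at most twice the integral of $p_1$ over that cube. Translates of $k_\delta$ vary by a bounded factor on such cubes, so $\hat p\le c\,p_1*k_\delta$. Using $(\log z)^+\le z$, we get for $t>0$
\[
\E(\log\hat p(u^\circ)-2t)^+\le2\int p_1\bigl(\log(c\,p_1*k_\delta)-2t\bigr)^+\le2\int p_1(\log p_1-t)^++ce^{-t}.
\]
This tends to zero as $t\to\infty$, by \eqref{eq:limit}.

2) For fixed $(a,\bar\xi,\varepsilon)$, push forward the uniform law of $u'$, weighted by $\phi(\xi)/\phi(\bar\xi)$, under $u'\mapsto u''$. For almost all $(\bar\xi,\varepsilon)$ this measure has a density $q$. It is given by a sum over boundedly many preimages, so it belongs to a definable family. The density $p$ is the average of $q$ over $a$, a standard Gaussian $\bar\xi$, and a uniform $\varepsilon$.

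Taking $\Theta=q$ in \eqref{eq:spread} gives $\E[\Omega e^{\ell''}q(u'')]\le(2\delta)^{-m}$. Hence $\mathbb P(q(u'')>t)\to0$ as $t\to\infty$, uniformly in $\rho$. This probability bounds the $L^1$ distance from $p$ to the average of $\min(q,t)$. By (T2), translating the latter by $v$ changes it by at most $ct\|v\|$ in $L^1$. The Kolmogorov--Riesz criterion completes the proof.
\end{IEEEproof}

\subsection{Step 7: Averaging over scales}

Put $t=1/(1-2\eta)$, and choose $\rho_j\to\infty$ with $W(t\rho_j)\to W_+$. By Lemma~\ref{lem:ui} and a diagonal argument, we may assume the following for every $\delta$: the densities $p_{\delta,\rho_j}$ converge in $L^1$ to some $p_\delta$, and the signature laws of $\mu_{\delta,\rho_j}$ converge to some $\Pi_\delta$.

Along a subsequence $\delta\to0$, the laws $\Pi_\delta$ converge to a law $\Pi^\circ$. By Step 5, $\Pi^\circ\le\Pi/(1-\eta)$. The $p_\delta$ are uniformly integrable, so they converge weakly in $L^1$ to the $u$-density $p^\circ$ of $\Pi^\circ$. By Mazur's lemma, there are finite convex combinations of the $p_\delta$, involving smaller and smaller $\delta$, that converge to $p^\circ$ in norm.

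Form the same convex combinations of the inputs $\mu_{\delta,\rho_j}$. Uniform integrability of $p\log p$ is preserved, since $z\mapsto(z\log z-b)^+$ is convex for every $b$. Let first $j$ and then the index of the combination tend to infinity. By Lemma~\ref{lem:ui} and Vitali's theorem, $W$ tends to $W[\Pi^\circ]$. Since $\|x'\|\le K$, the power tends to $\E_{\Pi^\circ}\|x\|^2\le L/(1-\eta)<tL$. Now \eqref{eq:scale} gives
\[
W_+\le W[\Pi^\circ]+f\log t .
\]
As $\eta\to0$, the bound $\Pi^\circ\le\Pi/(1-\eta)$ and dominated convergence give $W[\Pi^\circ]\to W[\Pi]$. By \eqref{eq:limit}, $W_+\le W_-$. This proves Theorem~\ref{thm:mimo}.

\section{Conclusions and Future Work}

The capacity of every noncoherent Rayleigh block-fading channel has the three-term expansion \eqref{eq:main}. With one transmit antenna, the two growing terms are read off from ranks, and the constant is the value of a noiseless concave problem, which we solved at full pre-log.

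Three questions remain open. We have no general closed form for $\Phi$ when $0<f<L-1$. For several transmit antennas, we obtain $f$ and $\kappa$ only as the exponents of $Z(\rho)$, and we prove that $\Phi$ exists without evaluating it. Finally, our proofs give no rate for the vanishing term.

\appendices

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

For nonempty $A\subseteq\cL$, put
\[
\mathcal K_A=\{z\in\C^A:(z_l\bh_l)_{l\in A}\in V_A\},\qquad
\mathcal W_A=\{\omega\in V_A^\perp:\bh_l^\ct\omega_l=0\text{ for all }l\in A\}.
\]
We must show that $\dim\mathcal K_\cL=L-f$. The map $\omega\mapsto(\bh_l^\ct\omega_l)_l$ on $V_A^\perp$ has kernel $\mathcal W_A$ and range $\mathcal K_A^\perp$. Hence
\begin{equation}\label{eq:dim}
\dim\mathcal W_A=\sum_{l\in A}(r_l-1)-r(A)+\dim\mathcal K_A .
\end{equation}
For every partition we have $\mathcal W_\cL\supseteq\bigoplus_P\mathcal W_P$, and each $\mathcal K_P$ contains the constant vectors. So \eqref{eq:dim} gives $\dim\mathcal K_\cL\ge L-f$.

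Almost every $\bh\in V$ minimizes all the dimensions $\dim\mathcal W_A$; fix such an $\bh$. Let $z\in\mathcal K_A$, $\omega\in\mathcal W_A$ and $\bh'\in V$. The dimension of $\mathcal W_A$ at $\bh+t\bh'$ is constant for small real $t$, so these spaces contain vectors $\omega(t)\to\omega$. Then
\[
0=\sum_{l\in A}\bar z_l(\bh_l+t\bh'_l)^\ct\omega_l(t)=t\sum_{l\in A}\bar z_l\,\bh_l'^{\,\ct}\omega_l(t).
\]
Dividing by $t$ and letting $t\to0$ shows that $(\bar z_l\omega_l)_l$ is orthogonal to $V_A$, and hence lies in $\mathcal W_A$. Thus $\mathcal W_A$ is invariant under multiplication by every polynomial in $\bar z$. It is therefore the direct sum of the spaces $\mathcal W_P$ over the level sets $P$ of $z$.

Start with $A=\cL$ and split as long as a nonconstant $z$ exists. We reach a partition with $\mathcal W_\cL=\bigoplus_P\mathcal W_P$ and $\dim\mathcal K_P=1$ for all $P$. For this partition, \eqref{eq:dim} gives $\dim\mathcal K_\cL=N-\sum_P(r(P)-1)\le L-f$.

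\section{Proof of Lemma~\ref{lem:variety}}\label{app:variety}

We use the standard volume bounds for a complex algebraic variety of dimension $d$ \cite[Ch.~3]{Ch}. Its intersection with a ball of radius $t$ has volume at most $ct^{2d}$, and at least $t^{2d}/c$ if the center lies on the variety.

Let $q(a,b)$, for $(a,b)\in\cY\times\mathcal U$, be either the constant $1$ or a probability density $\exp(\varphi(a,b)-\|a\|^2)$ with $\varphi$ bounded and continuous. Put
\[
q_\sigma(y,b)=(\pi\sigma^2)^{-d}\int_\cY q(a,b)\,e^{-\|y-a\|^2/\sigma^2}\,da .
\]
For $a\in\cY$ and $\sigma\le1$, the volume bounds give
\[
-c(1+\|a\|^2+\|w\|^2)\le\log q_\sigma(a+\sigma w,b)\le c .
\]
Suppose that $(a_j,b_j)\to(a,b)$ with $a$ smooth. On bounded sets, $(\cY-a_j)/\sigma_j$ converges in $C^1$ to the tangent space at $a$, and the upper volume bound controls the tails of the integral. Hence
\[
q_{\sigma_j}(a_j+\sigma_jw,b_j)\to q(a,b)\,e^{-\|w^\perp\|^2},
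\]
where $w^\perp$ is the component of $w$ normal to $\cY$ at $a$. Skorokhod's representation and uniform integrability yield
\begin{equation}\label{eq:laplace}
\E\log q_{\sigma_j}(v_j+\sigma_jw,u_j)\to\E\log q(v,u)-(n_1-d).
\end{equation}

If $q$ is a density, so is $(\pi\sigma^2)^{d-n_1}q_\sigma$. By Gibbs' inequality and \eqref{eq:laplace}, the upper limit in the lemma is at most $-\E\log q(v,u)$. The infimum over $\varphi$ is $h(v,u)$, by the Donsker--Varadhan formula for relative entropy.

For the last assertion we may assume $h(v,u)>-\infty$. Put $y=v+\sigma w$ and take $q=1$. Compare the conditional law of $v$ given $(y,u)$ with the density on $\cY$ proportional to $e^{-\|y-a\|^2/\sigma^2}$. By \eqref{eq:laplace},
\[
h(v\mid y,u)\le d\log(\pi\sigma^2)+n_1+\E\log q_\sigma(y,u)=d\log(\pi e\sigma^2)+o(1).
\]
The assertion follows from $h(y,u)=h(v,u)+n_1\log(\pi e\sigma^2)-h(v\mid y,u)$.

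\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

Since $f=L-1$, the space $\mathcal K_\cL$ of Appendix~\ref{app:rank} consists of the constant vectors. It would contain the $l$th unit vector if slot $l$ were isolated, so $\kappa=0$.

Write $x=a\theta$, with $a\in\C$, $\|\theta\|=1$ and $\theta_1>0$. We regard $\theta$ as a point of projective space, whose volume is $\pi^{L-1}/\Gamma(L)$. Put $s'=as$ and $\Theta=\operatorname{diag}(\theta_lI_{r_l})$, so that $v=\Theta Gs'$.

The map $(\theta,s')\mapsto v$ is injective outside a null set, since the entrywise ratio of two solutions $\theta$ lies in $\mathcal K_\cL$. Its differential is block triangular with respect to $\Theta V$ and its orthogonal complement. Its Jacobian is therefore
\[
\det(G^\ct\Theta^\ct\Theta G)\;|a|^{2(L-1)}\,{\det}'(\bH^\ct\Pi_\theta\bH).
\]
The area formula turns \eqref{eq:J} into
\[
J=\bigl[h(\theta)+\E\Psi(\theta)\bigr]+\bigl[h(s'\mid\theta)+(L-1-N)\E\log|a|^2\bigr]-(N+L-1)\log(\pi e).
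\]
The function $\Psi$ is bounded above. By Gibbs' inequality, the first bracket is at most $\log(\pi^{L-1}\E_\theta[e^\Psi]/\Gamma(L))$, with equality for the density proportional to $e^\Psi$.

In the second bracket, $h(s'\mid\theta)\le h(s')$, with equality if $|a|$ is independent of $\theta$. If $N<L$, the Gaussian entropy bound and Jensen's inequality bound the bracket by $N\log(\pi e)+(L-1)\log L$, with equality for $|a|^2=L$.

If $N\ge L$, put $t=\|s'\|^2$. The vector $s'$ is isotropic and $\E\log t=\E\log|a|^2+\psi(N)$. So the bracket is at most
\[
h(t)+(L-2)\E\log t+(N-L+1)\psi(N)+\log(\pi^N/\Gamma(N)).
\]
Under $\E t\le LN$, this is largest when $t$ has the gamma law of shape $L-1$ and mean $LN$. The maximum is $N\log(\pi e)+(L-1)\log L+\Delta$. The stated law of $|a|^2$ produces this law of $t$, because the product of independent $\mathrm{Beta}(L-1,N-L+1)$ and $\mathrm{Gamma}(N)$ variables is $\mathrm{Gamma}(L-1)$. Adding the terms gives the formula for $\Phi$ as an upper bound.

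To obtain compactly supported inputs, condition on $\min_l|\theta_l|\ge\epsilon$ and $|a|\ge\epsilon$, and rescale to power $L$. As $\epsilon\to0$, the first bracket converges by monotone convergence. The second equals $I(|a|;s')+N\log(\pi e)+(L-1)\E\log|a|^2$. The last term converges and mutual information is lower semicontinuous, so the bound is approached.

\end{document}
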